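\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,bbm}
\newcommand{\triv}{\mathbbm{1}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\down}{\big\downarrow}
\newcommand{\up}{\big\uparrow}
\newcommand{\bG}{\mathbf G}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bu}{\mathbf u}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cF}{\mathcal F}
\newcommand{\tP}{\widetilde P}
\newcommand{\tchi}{\tilde\chi}
\newcommand{\hchi}{\hat\chi}
\newcommand{\ty}{\mathsf}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
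\numberwithin{equation}{section}

\begin{document}
\title{Sylow branching coefficients for finite simple groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a finite simple group of Lie type and let $P$ be a Sylow $p$-subgroup, where $p$ is odd and is not the defining characteristic. For all but finitely many $S$, we show that the restriction to $P$ of a non-trivial irreducible character contains the regular character, except possibly for the Weil characters and, when $p=3$, certain characters of small degree of groups over $\mathbb F_2$. We find the multiplicities asymptotically, and for the Weil characters exactly. In particular, for $p\ge5$ the Sylow permutation character of such a group misses at most one irreducible character, and we list the cases in which one is missed.
\end{abstract}
\maketitle

\section{Introduction}

For a finite group $G$ with Sylow $p$-subgroup $P$, the \emph{Sylow branching coefficients} are the multiplicities
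\[ Z^\chi_\theta:=\langle\chi\down_P,\theta\rangle\qquad(\chi\in\Irr(G),\ \theta\in\Irr(P)). \]
Their positivity carries structural information. For example, Malle and Navarro \cite{MN} proved that $P$ is normal exactly when every $\chi$ with $Z^\chi_{\triv}>0$ has degree prime to $p$; see also \cite{GLLV,GN}. Such theorems are proved by reduction to simple groups, so one would like to know the coefficients of the simple groups themselves.

The systematic results so far concern symmetric and alternating groups. Answering a question of Zalesski, Giannelli and Law \cite{GL1} found the constituents of $\triv_P\up^{\fS_n}$ for odd $p$, and asked for the multiplicities. Positivity for linear $\theta$ was studied in \cite{GL2} for $p\ge5$ and by Law \cite{La} for $p=3$. Non-linear $\theta$ are considered in \cite{GL3}, and the prime $2$ in \cite{LO,Va}.

For a group of Lie type in characteristic $p$, the constituents of $\triv_P\up^G$ are the principal series characters. In other characteristics, the closest earlier results we know of concern cyclic subgroups \cite{Za,TZ2,TZ3} or characters vanishing on $P\setminus\{1\}$ \cite{MZ}. This article treats all simple groups of Lie type, all odd non-defining primes and all $\theta\in\Irr(P)$, up to finitely many groups.

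Our first main result, \textbf{Theorem~\ref{thm:a}}, says that $Z^\chi_\theta\ge\theta(1)$ for every $\theta$, unless $\chi$ is trivial, is a Weil character, or has level at most $3$ with $(p,q)=(3,2)$. The second, \textbf{Theorem~\ref{thm:b}}, gives the size of each of these coefficients, with a relative error that tends to $0$ as the order of the group grows. In large rank the answer is computed in an iterated wreath product, and it can differ from $\chi(1)\theta(1)/|P|$ by an exponential factor. Finally, \textbf{Theorem~\ref{thm:c}} answers Zalesski's question for large simple groups at odd primes, apart from three families over $\mathbb F_2$ when $p=3$. At most one irreducible character fails to have a $P$-fixed vector, and we determine when one does.

\begin{remark}
Upper bounds on character ratios suffice in bounded rank, where we build on \cite{BLST}, and for characters of large degree, where we use \cite{LT}. They cannot suffice in general, because $\sum_{g\in P}|\chi(g)|/\chi(1)$ may be exponentially large in the rank. For the remaining characters we isolate a main term and bound its multiplicities from below. The form of this term is suggested by the theories of level and rank in \cite{GLT,GH}. We derive it from Lusztig's classification, in a way that works in all characteristics.

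We do not determine the finite set of excluded groups, and we do not treat $p=2$.\hfill$\lozenge$
\end{remark}

Section~\ref{sec:prelims} contains background and the statements of the main results. Groups of bounded rank are treated in Section~\ref{sec:bounded} and classical groups of large rank in Section~\ref{sec:large}. The proofs are completed in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelims}

Unless stated otherwise, $S$ is a simple group of Lie type over $\mathbb F_q$, $p$ is an odd prime dividing $|S|$ but not $q$, and $P$ is a Sylow $p$-subgroup of $S$. We freely discard finitely many $S$. We write $P_v$ for a Sylow $p$-subgroup of $\fS_v$.

\subsection{Characters of groups of Lie type}\label{sec:DL}
Choose a connected reductive group $\bG$ with connected centre and simple, simply connected derived subgroup $\bG'$, and a Steinberg map $F$, such that $S=G'/Z(G')$ for $G'=\bG'^F$. Let $G=\bG^F$ and let $r$ be the rank of $\bG'$. In type $\ty A$ we take $G=\mathrm{GL}_n(q)$ or $\mathrm{GU}_n(q)$.

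Given $\chi\in\Irr(S)$, choose $\tchi\in\Irr(G)$ lying over it and put $\hchi=\tchi/\tchi(1)$. Then $\chi(1)\le\tchi(1)\le(r+1)\chi(1)$. If $g\in G'$ is semisimple then $G=G'C_G(g)$, so $\hchi(g)=\chi(g)/\chi(1)$ by Clifford's theorem.

The Suzuki and Ree groups are handled at the end of Section~\ref{sec:bounded}, and we set them aside until then. Let $\bT$ be a maximally split torus, with character group $X$, root system $\Phi$ and Weyl group $W$. Then $F(t)=\sigma(t)^q$ on $\bT$, where $\sigma$ has finite order. For $t\in\bT$ and $s\in X\otimes\mathbb Q/\mathbb Z$ put
\[ W[t]=\{w\in W\sigma\mid w(t)^q=t\},\qquad W[s]=\{w\in W\sigma\mid ws=qs\}. \]
When non-empty, these are cosets of the stabilisers $W_t$ and $W_s$. By the choice of $\bG$, the stabilisers are the Weyl groups of
\[ \Phi_t=\{\alpha\mid\alpha(t)=1\}\quad\text{and}\quad\Phi_s=\{\alpha\mid\langle s,\alpha^\vee\rangle=0\}. \]
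Let $N,N_t,N_s$ be the numbers of positive roots in $\Phi,\Phi_t,\Phi_s$. Fix an embedding $\overline{\mathbb F}_q^\times\to\mathbb C^\times$. For $w\in W[s]$ and a lift $\tilde s\in X\otimes\mathbb Q$ of $s$, the element $(qw^{-1}-1)\tilde s\in X$ defines a character $\vartheta_{s,w}$ of $T_w=\{t\mid w(t)^q=t\}$. Put
\[ f(w,s)=\langle\tchi,R_{T_w}(\vartheta_{s,w})\rangle,\qquad \chi_w=\sum_{s:\ w\in W[s]}f(w,s)\,\vartheta_{s,w}. \]
For an irreducible character $\phi$ of a Weyl group, let $B(\phi)$ be the largest degree in which $\phi$ occurs in the coinvariant algebra. We use the following results of Deligne and Lusztig; see \cite[\S7]{DL}, \cite[Theorem 4.23 and \S4.26]{Lu1}, or the accounts in \cite{Ca,GM}.

\begin{theorem}\label{thm:DL}
\begin{itemize}
\item[(a)] If $g\in G$ is $\bG$-conjugate to $t\in\bT$, then
\begin{equation}\label{eq:char}
\tchi(g)=\frac1{|W_t|}\sum_{w\in W[t]}R_t(w)\chi_w(t),\qquad R_t(w):=\sum_iq^i\tr(w,H^i_t),
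\end{equation}
where $\bigoplus_i H^i_t$ is the coinvariant algebra of $W_t$.
\item[(b)] The $s$ with $f(\cdot,s)\ne0$ form one $W$-orbit. For such an $s$ there is a family $\cF\subseteq\Irr(W_s)$ such that $f(w,s)=\sum_{\phi\in\cF}c_\phi\tilde\phi(w)$ with $|c_\phi|\le1$. Here $\tilde\phi$ is an extension of $\phi$ to $\langle W[s]\rangle$, and $c_\phi=0$ if there is none.
\item[(c)] Let $\mathbb D(x)$ be the polynomial obtained from \eqref{eq:char} at $t=1$ by replacing $q$ with $x$ in $R_1(w)$. It has leading coefficient $1/n_\chi$ with $n_\chi\in\mathbb N$, and it divides the order polynomial of $G'$. Its degree is
\[ A:=N-N_s+\max_{\phi\in\cF}B(\phi). \]
Moreover $n_\chi\le2^{O(\sqrt r)}$.
\end{itemize}
\end{theorem}

\subsection{The Sylow $p$-subgroups of classical groups}\label{sec:sylow}
Suppose $S$ is classical, with natural module $V$. Put $\kappa=1$ for $\mathrm{PSL}_n(q)$ ($n\ge2$) and $\mathrm{PSU}_n(q)$ ($n\ge3$). Put $\kappa=2$ for $\mathrm{PSp}_{2n}(q)$ ($n\ge2$), $\Omega_{2n+1}(q)$ ($n\ge3$, $q$ odd) and $\mathrm P\Omega^\pm_{2n}(q)$ ($n\ge4$).

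In the linear case, the unitary case and the case $\kappa=2$ respectively, let $d$ be the order of $q$, $-q$ or $q^2$ modulo $p$. In the same three cases, call two $p$-power roots of unity in $\overline{\mathbb F}_q$ \emph{conjugate} if they lie in one orbit of $\zeta\mapsto\zeta^q$, $\zeta\mapsto\zeta^{-q}$ or $\zeta\mapsto\zeta^{\pm q}$. Let $D=q^d$, let $\epsilon=\pm1$ satisfy $D\equiv\epsilon\pmod p$, and let $Q\le\overline{\mathbb F}_q^\times$ have order $(D-\epsilon)_p$. Note that $D\ne3$. Also $D=2$ exactly when $(p,q)=(3,2)$ and $S$ is not linear.

By \cite{We} (see also \cite[\S4.10]{GLS}), the isometry group of $V$ has a Sylow $p$-subgroup
\[ \tP=Q\wr P_v\quad\text{acting on}\quad V=V_0^{\oplus v}\oplus V', \]
where $\dim V_0=\kappa d$, $0\le n-dv\le d$, and the action on $V'$ is trivial. An element $1\ne x\in Q$ has $\kappa d$ distinct conjugates, and these are its eigenvalues on $V_0$. For $g=(x_1,\dots,x_v;\pi)$, a $k$-cycle of $\pi$ with cycle product $x$ contributes to the spectrum of $g$ the $k$-th roots of the eigenvalues of $x$ on $V_0$.

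Let $Y$ be the group of scalars in $\tP$, so that $Y\cong Q$ if $\kappa d=1$ and $Y=1$ otherwise. With $P^\circ=\tP\cap\mathrm{SL}(V)$ we have $P=P^\circ/(P^\circ\cap Y)$. Since $p$ is odd, we may regard $\tP$ as a subgroup of $G$, contained in $G'$ if $\kappa=2$.

\begin{definition}
For $g\in\tP$ let $|g|=\dim[V,g]/\kappa d$; this is $v$ minus the number of cycles with trivial product. For $K\in\mathbb N$ and $\nu\in\Irr(Y)$ put
\[ \gamma(g)=(\epsilon D)^{-|g|},\qquad\Gamma_{K,\nu}(g)=\sum_{y\in Y}\overline{\nu(y)}\,\gamma(yg)^K. \]
If $\nu$ is trivial on $P^\circ\cap Y$, we also view $\Gamma_{K,\nu}$ as a class function on $P$.
\end{definition}

These functions are easy to decompose. Recall that an irreducible character of $H\wr C_p$ is either induced from $\theta_1\times\dots\times\theta_p$ with the $\theta_i$ not all equal, or is the product $\mathcal X(\theta;\psi)$ of the natural extension of $\theta^{\times p}$ with some $\psi\in\Irr(C_p)$.

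\begin{lemma}\label{lem:rec}
The numbers $z(\theta)=D^{Kv}\langle\gamma^K,\theta\rangle$, for $\theta\in\Irr(\tP)$, are multiplicative over the direct factors $Q\wr P_{p^i}$ of $\tP$. On these factors they are given by
\begin{gather*}
z(\alpha)=\frac{D^K-\epsilon^K}{|Q|}+\epsilon^K\delta_{\alpha,\triv}\quad(\alpha\in\Irr(Q)),\qquad z\big((\theta_1\times\dots\times\theta_p)\up\big)=\prod_iz(\theta_i),\\
z\big(\mathcal X(\theta;\psi)\big)=\frac{z(\theta)^p-z(\theta)}p+\delta_{\psi,\triv}\,z(\theta).
\end{gather*}
\end{lemma}
\begin{proof}
Let $M$ be the $Q$-module whose character is $D^K$ at $1$ and $\epsilon^K$ elsewhere. All cycles have odd length, so $M^{\otimes v}$ affords $D^{Kv}\gamma^K$. For the last formula, the multiplicity space of $\theta^{\times p}$ is the $p$-th tensor power of that of $\theta$, with $C_p$ permuting the factors. The other assertions are immediate.
\end{proof}

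\subsection{The main results}
Let $I$ be $\mathrm{GL}_n(q)$ or $\mathrm{GU}_n(q)$ with $n\ge3$, or $\mathrm{Sp}_{2n}(q)$ with $n\ge2$ and $q$ odd. Let $Z_0=Z(I)$ and let $\omega$ be the character of a Weil representation of $I$, of degree $q^n$ \cite{Ge}. In the first two cases
\[ \omega(g)=q^{\dim\ker(g-1)},\qquad\text{respectively}\qquad\omega(g)=(-1)^n(-q)^{\dim\ker(g-1)}. \]
For $\xi\in\Irr(Z_0)$ let $\omega_\xi$ be the part of $\omega$ lying over $\xi$, with its two trivial constituents removed if $I$ is linear and $\xi=\triv$. The \emph{Weil characters} of $S$ are the irreducible characters $\omega_\xi\down_{G'}$ with $\xi$ trivial on $Z(G')$. We also count every non-trivial irreducible character of $\mathrm{PSL}_2(q)$ as a Weil character.

\begin{definition}
If $S$ is classical, the \emph{level} of $\chi\in\Irr(S)$ is the integer nearest to $\frac1n\log_q\chi(1)$. For any $S$, we call $\chi$ \emph{small} if it is trivial, or is a Weil character, or if $(p,q)=(3,2)$, $S$ is unitary, symplectic or orthogonal, and $\chi$ has level at most $3$.
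\end{definition}

\begin{theorem}\label{thm:a}
There is a finite set $\mathcal E$ of groups, independent of $p$, with the following property. If $S\notin\mathcal E$ and $\chi\in\Irr(S)$ is not small, then $Z^\chi_\theta\ge\theta(1)$ for all $\theta\in\Irr(P)$.
\end{theorem}

\begin{theorem}\label{thm:b}
Let $\chi\in\Irr(S)$ and $\theta\in\Irr(P)$.
\begin{itemize}
\item[(a)] If $\chi$ is not small then, with an implied constant depending only on $r$,
\[ Z^\chi_\theta=\big(1+O(q^{-1/2})\big)\frac{\chi(1)\theta(1)}{|P|}. \]
\item[(b)] There are absolute constants $n_0$ and $c>0$ such that the following holds. If $S$ is classical with $n\ge n_0$, and $\chi$ has level $K$ and is not small, then
\[ Z^\chi_\theta=\big(1+O(q^{-cn^{1/4}})\big)\,\chi(1)\,\langle\Gamma_{K,\nu},\theta\rangle_P \]
for some $\nu$ independent of $\theta$. The implied constant is absolute.
\item[(c)] If $S\ne\mathrm{PSL}_2(q)$ and $\chi$ is the Weil character given by $\xi$, let $\nu=\xi\down_Y$. Then $\chi\down_P-\frac{q^n}{|Z_0|}\Gamma_{1,\nu}$ is constant. In particular $Z^\chi_\theta=\frac{q^n}{|Z_0|}\langle\Gamma_{1,\nu},\theta\rangle_P$ for $\theta\ne\triv$.
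\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:c}
The following holds for all but finitely many non-abelian finite simple groups $S$. Let $p$ be an odd prime such that $S$ is not of Lie type in characteristic $p$. If $p=3$, assume also that $S$ is not a unitary, symplectic or orthogonal group over $\mathbb F_2$. Then every irreducible character of $S$ is a constituent of $\triv_P\up^S$, except in the cases below, in each of which exactly one is missing.
\[ \def\arraystretch{1.25}
\begin{array}{l|l|l}
\hline
S&\text{condition, for some }a\in\mathbb N&\text{missing degree}\\ \hline
\mathfrak A_n&n=p^a&p^a-1\\
\mathrm{PSL}_n(q)&(q^n-1)/(q-1)=p^a&p^a-1\\
\mathrm{PSU}_n(q)&n\text{ odd},\ (q^n+1)/(q+1)=p^a&p^a-1\\
\mathrm{PSU}_n(q)&p\nmid n,\ q+1=p^a&(q^n+(-1)^nq)/(q+1)\\
\mathrm{PSU}_n(q)&p\nmid n,\ n\text{ odd},\ q+1=2p^a&(q^n-q)/(q+1)\\ \hline
\end{array} \]
\end{theorem}

\begin{remark}
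(i) The excluded groups do not depend on $p$. So for large $p$, Theorems~\ref{thm:a} and~\ref{thm:c} hold with no group excluded.

(ii) Theorem~\ref{thm:a} does need an exception when $D=2$. There $|P|=3^{3n/2-O(\log n)}$, which exceeds the degree of any character of level $2$ by Proposition~\ref{prop:poly}. We do not determine the coefficients in levels $2$ and $3$ in this case.\hfill$\lozenge$
\end{remark}

\begin{example}
Let $S=\mathrm{SL}_n(2)$, $p=3$ and $n=2\cdot3^k$, so that $P=C_3\wr P_v$ with $v=3^k$. If $\chi$ has level $2$, then as $k\to\infty$,
\[ Z^\chi_\triv\sim\chi(1)16^{-v}a_k,\qquad\text{where } a_0=6,\quad a_{i+1}=(a_i^3+2a_i)/3. \]
The right-hand side is at least $(9/8)^v\chi(1)/|P|$. More generally, if $\theta$ is inflated from $P_v$, then Schur--Weyl duality gives
\[ Z^\chi_\theta\sim\chi(1)16^{-v}\sum_{\lambda\vdash v}s_\lambda(1^6)Z^\lambda_\theta, \]
where the $Z^\lambda_\theta$ are the coefficients of $\fS_v$ at the prime $3$, as in \cite{La}.\hfill$\lozenge$
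\end{example}

\section{The bounded rank case}\label{sec:bounded}

In this section $r$ is fixed, $q$ is large, and implied constants depend only on $r$. Thus $\chi(1)\asymp q^A$. Let $\fg$ be a complex reductive Lie algebra with root system $\Phi$. For nilpotent $e\in\fg$, let $\delta_\fg(e)$ be half the dimension of its orbit. The least non-zero value of $\delta_\fg$ is attained at long root vectors and equals $h(\fg)-1$, where $h$ is the dual Coxeter number.

In good characteristic, bounds like part (b) below are due to \cite{BLST,TT}. We pass through the Weyl group in order to cover every characteristic.

\begin{lemma}\label{lem:bound}
Let $g\in G$ be conjugate to $t\in\bT$.
\begin{itemize}
\item[(a)] We have $|\tchi(g)|\ll q^{N_t-N'+B(\phi')}\le q^{N_t}$ for some $s$ and $\phi\in\cF$ as in Theorem~\ref{thm:DL} and some constituent $\phi'$ of $\phi\down_{W'}$. Here $W'$ is the Weyl group of $\Phi_s\cap\Phi_t$, and $N'$ is its number of reflections.
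\item[(b)] If $\Phi_t$ is the root system of a Levi subalgebra $\fl\subseteq\fg$, then there is a nilpotent $e\in\fl$ with $|\tchi(g)|\ll q^{\delta_\fl(e)}$ and $\delta_\fg(e)\le A$. Moreover, $A$ is a value of $\delta_\fg$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $w\in W[s]\cap W[t]$ and let $u$ be the reflection in $\alpha\in\Phi_s\cap\Phi_t$. Replacing $w$ by $uw$ changes $(qw^{-1}-1)\tilde s$ by an integer multiple of $qw^{-1}\alpha$, which is trivial on $t$. So $\vartheta_{s,w}(t)$ is constant on $W'w$.

By Theorem~\ref{thm:DL}, $\tchi(g)$ is therefore a sum of boundedly many terms, each a bounded multiple of $q^i$ times the trace of some $w$ on $(H^i_t\otimes\phi)^{W'}$. Such a term vanishes unless a constituent $\phi'$ of $\phi\down_{W'}$ occurs in $H^i_t$. As a graded $W'$-module, $H_t$ is the tensor product of the coinvariant algebra of $W'$ with $H_t^{W'}$, and the latter has top degree $N_t-N'$. Hence $i\le N_t-N'+B(\phi')$.

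(b) Now $W_t$ is parabolic, so $W'=W_s\cap W_t$. Take a large prime $q_0$ with $q_0s=s$. Let $G_0$ be the split group over $\mathbb F_{q_0}$ with the root datum of $\bG$, and let $L_0$ be its split Levi subgroup with roots $\Phi_t$. The principal series of $G_0$ and $L_0$ defined by $s$ are parametrised by $\Irr(W_s)$ and $\Irr(W')$. Let $\chi_0$ and $\eta_0$ correspond to $\phi$ and $\phi'$. Their degree polynomials have degree $A$ and degree at least $N_t-N'+B(\phi')$ respectively.

By the comparison theorem of \cite{HL}, $\eta_0$ is a constituent of the Harish-Chandra restriction of $\chi_0$. By \cite[\S2]{BLST}, the wave front set of $\eta_0$ then lies in the closure of that of $\chi_0$. The degree of a degree polynomial is half the dimension of the wave front set \cite{Lu2}. Finally, unipotent classes in large characteristic correspond to complex nilpotent orbits, compatibly with dimensions and Levi subgroups. Take $e$ in the orbit corresponding to the wave front set of $\eta_0$.
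\end{proof}

\begin{proposition}\label{prop:bounded}
If $\chi$ is neither trivial nor a Weil character, then
\[ \sum_{1\ne g\in P}|\chi(g)|\ll q^{-1/2}\chi(1)\quad\text{and}\quad|P|\ll q^{-1/2}\chi(1). \]
\end{proposition}
\begin{proof}
A Sylow $p$-subgroup of $G'$ normalises an $F$-stable maximal torus $\bS$ of $\bG'$ \cite[II, \S5]{SS}, so $|P|\ll q^r$. We have $A>r$. Outside types $\ty A$ and $\ty C$ this follows from $A\ge h(\fg)-1$. In types $\ty A$ and $\ty C$ it holds because a non-trivial irreducible character of degree $O(q^r)$ is a Weil character \cite{TZ1}. This proves the second assertion.

In the situation of Lemma~\ref{lem:bound}(b), put
\[ \rho(e)=\delta_\fg(e)-\delta_\fl(e)=\tfrac12\operatorname{rank}(\operatorname{ad}e\text{ on }\fg/\fl),\qquad\mu=\rho(e)+A-\delta_\fg(e). \]
Then $|\hchi(g)|\ll q^{-\mu}$ and $\mu\ge\rho(e)$. By semicontinuity of rank, $\rho(e)$ does not increase if a non-zero component of $e$ in a simple factor $\fl_1$ of $\fl$ is replaced by $0$ or by a long root vector of $\fl_1$. In particular, for such a factor,
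\begin{equation}\label{eq:h}
\mu\ge h(\fg)-h(\fl_1).
\end{equation}
We divide the non-trivial elements with Levi centraliser into boundedly many sets, on each of which $(\fl,e)$ is constant. It suffices to show that each set has size $O(q^c)$ with $c\le\mu-\frac12$. If $e=0$ then $\mu=A>r\ge c$, so assume $e\ne0$.

\smallskip\noindent\emph{Step 1: counting in classical groups.} Here all the centralisers are Levi subgroups, as $p$ is odd. For fixed $\pi\in P_v$, the cycle products are independent and uniformly distributed in $Q$. Suppose an eigenvalue $\zeta$ of multiplicity $a$ comes from $i$ cycles with non-trivial product and $j$ cycles with trivial product. Then $a=i+\kappa dj$, plus $\dim V'$ if $\zeta=1$.

Up to boundedly many choices, $\zeta$ determines these $i+j$ products, and any one of them determines $\zeta$. So the number of such elements of $\tP$ is $O(|Q|^{v-i-j})$ if $\zeta=1$ or $j>0$, and is $O(|Q|^{v-a+1})$ otherwise. Since $|Q|\ll q^d$ and we may count modulo $Y$, we can take
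\begin{itemize}
\item[(i)] $c=n-a$, if $\kappa=1$ and $a\ge2$;
\item[(ii)] $c=n-a/2$, if $\kappa=2$, $\zeta\ne1$ and $a\ge2$;
\item[(iii)] $c=k$, if $\kappa=2$ and $\dim[V,g]=2k$;
\item[(iv)] $c=1$, if $g$ has only two distinct eigenvalues.
\end{itemize}
For (iv), note that then $\pi=1$, $\kappa d\le2$ and $|Q|\le q+1$.

\smallskip\noindent\emph{Step 2: $\kappa=1$.} If $e$ has a component of rank $k\ge1$ in a factor $\mathfrak{gl}_a$ of $\fl$, then $\rho(e)\ge k(n-a)$. So (i) suffices if $k\ge2$. It also suffices if $e$ itself has rank $1$, since then $A>n-1=\delta_\fg(e)$. Otherwise $e$ has components of rank $1$ in two factors $\mathfrak{gl}_a$ and $\mathfrak{gl}_b$ with $a\ge b$, and
\[ \rho(e)\ge(2n-4)-(a-1)-(b-1). \]
This exceeds $n-a$ unless $n=4$ and $a=b=2$, in which case (iv) applies.

\smallskip\noindent\emph{Step 3: $\kappa=2$.} Write $\fl=\fl_0\oplus\bigoplus\mathfrak{gl}_{a_i}$, where $\fl_0$ corresponds to the eigenvalue $1$. If $e$ has a non-zero component in $\mathfrak{gl}_a$, then $\rho(e)$ is at least $2n-a$, $2n-1-a$, $2n-2-a$ in types $\ty C$, $\ty B$, $\ty D$ respectively. This exceeds $n-a/2$ except in type $\ty D_4$ with $a=4$, where (iv) applies.

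If $e\in\fl_0$, then $\rho(e)=k\cdot\operatorname{rank}(e)$ with $k$ as in (iii). This suffices unless $e$ has rank $1$. In that case the type is $\ty C$ and $A>n=\delta_\fg(e)$, so again $\mu>k$.

\smallskip\noindent\emph{Step 4: exceptional groups, Levi centralisers.} For ${}^3\ty D_4(q)$ the factor $\fl_1$ has type $\ty A_k$ with $k\le2$, since triality permutes the three classes of subsystems $\ty A_3$. So $\mu\ge5-k$. If $p=3$ then $|P|\ll q^2$ by the order formula. If $p\ge5$ then $g\in\bS$, and $g$ is central in one of boundedly many Levi subgroups containing $\bS$, so $c\le4-k$.

For $\ty G_2,\ty F_4,\ty E_6,\ty E_7,\ty E_8$ we have $h=4,9,12,18,30$. Thus \eqref{eq:h} gives $\mu>r$ except for the following pairs $(\fg,\fl_1)$:
\[ \begin{array}{c|ccccc}
(\fg,\fl_1)&(\ty G_2,\ty A_1)&(\ty F_4,\ty B_3)&(\ty E_6,\ty A_5\text{ or }\ty D_4)&(\ty E_6,\ty D_5)&(\ty E_7,\ty E_6)\\ \hline
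\mu\ge&2&4&6&4&6
\end{array} \]
For $g\in\bS$ we have $c\le r-\operatorname{rank}\fl_1<\mu$, as before. So let $g$ have image $w\ne1$ in the Weyl group of $\bS$, and let $U$ be the fixed space of $w$ in the reflection representation. As $w$ has odd order, $U$ has positive even codimension.

For a $w$-orbit $o$ of roots, $g^{|o|}$ acts on the corresponding root spaces by a scalar $\lambda_o(g)$. Computing fixed points on the Lie algebra gives
\begin{equation}\label{eq:dim}
\dim C_{\bG'}(g)=\dim U+\#\{o\mid\lambda_o(g)=1\}.
\end{equation}
In types $\ty E_6$ and $\ty E_7$, the element $w$ lies in the Weyl group of $\Phi\cap U^\perp$, so this subsystem contains an $\ty A_2$. Hence $w$ fixes at most $12$, respectively $30$, roots. So \eqref{eq:dim} is at most $4+12+20=36$, respectively $5+30+32=67$. This excludes the last two pairs.

Next, $\lambda_o(gy)=\lambda_o(g)\beta_o(y)$ for $y\in\bS$, where $\beta_o=\sum_{\alpha\in o}\alpha$ is non-zero unless $o\subseteq U^\perp$. The kernel of a non-zero $\beta_o$ has $O(q^{r-1})$ points in $\bS^F$. So, apart from $O(q^{r-1})$ elements $g$, the dimension \eqref{eq:dim} is at most $r-2+|\Phi|/3$. This is $18$ for $\ty F_4$ and $28$ for $\ty E_6$, whereas the Levi subgroups in question have dimension at least $22$ and $30$. Hence $c\le r-1<\mu$ in these cases.

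In $\ty G_2$, the element $g$ lies in the long root subgroup $\mathrm{SL}_3$ containing $\bS$, and is regular there. So $\Phi_t$ consists of short roots, and $\mu\ge\rho(e)=4-1>r$.

\smallskip\noindent\emph{Step 5: other centralisers.} If $\Phi_t$ is not a Levi subsystem, it is obtained from the extended Dynkin diagram by deleting nodes whose marks are all divisible by $p$. Hence it is contained in one of the following:
\begin{gather*}
\ty A_2\subset\ty G_2,\qquad2\ty A_2\subset\ty F_4,\qquad3\ty A_2\subset\ty E_6,\qquad\ty A_5\ty A_2\subset\ty E_7,\\
\ty A_8,\ \ \ty E_6\ty A_2,\ \ \ty A_5\ty A_2\ty A_1,\ \ 2\ty A_4\ \subset\ty E_8.
\end{gather*}
In $\ty G_2$ such elements lie in $\bS$ by \eqref{eq:dim}, so there are boundedly many. Gluck's bound $|\hchi(g)|\ll q^{-1/2}$ \cite{Gl} deals with them.

For $\ty F_4,\ty E_6,\ty E_7,\ty E_8$ we have $N_t+c\le10,15,25,45$ respectively. This follows from $c\le r$ except when $\Phi_t=\ty E_6\ty A_2$. In that case $N_t=39$, and $g$ has order $3$ and a centraliser of dimension $86$. So $\dim U\ge2$ by \eqref{eq:dim}, and the coset $g\bS^F$ contains $O(q^6)$ elements of order $3$.

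By \cite{Lb}, we have $A\ge11,16,26,46$ respectively, apart from the two cases below, so the bound $q^{N_t}$ suffices. In the two remaining cases we use the finer bound of Lemma~\ref{lem:bound}(a).
\begin{itemize}
\item[$\circ$] $S=\ty F_4(q)$ and $\chi$ is the semisimple character of degree $q^8+q^4+1$. Then $\cF=\{\triv\}$, and $\Phi_s$ contains all roots of one length. So $N'\ge3$ and $N_t-N'+r\le7<A$.
\item[$\circ$] The type is $\ty E_6$, $\ty E_7$ or $\ty E_8$ and $\chi$ is the unipotent character attached to the reflection representation, with $A=11,17,29$. Then $W'=W_t$, and $B(\phi')$ is at most the largest exponent of $W_t$, hence at most $2,5,11$. So $B(\phi')+r<A$.
\end{itemize}

\smallskip\noindent\emph{Step 6: Suzuki and Ree groups.} For ${}^2\ty B_2(q)$, ${}^2\ty G_2(q)$ and ${}^2\ty F_4(q)$ we have $\chi(1)\gg q^{3/2},q^2,q^{11/2}$ respectively \cite{Lb}, and $|P|\ll q,q,q^2$. Formula \eqref{eq:char} holds with $\sqrt q$ in place of $q$, so $|\chi(g)|\ll q^{N_t/2}$. Non-trivial semisimple elements of odd order are regular in the first two families, and have $N_t\le6$ in the third. Both assertions follow.
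\end{proof}

\section{The large rank case}\label{sec:large}

In this section $S$ is classical, $n$ is large, and all constants are absolute. Our first aim is an exact formula on $\tP$ for the characters with $A\le n^{5/4}$.

\subsection{Characters of low degree}
Let $o$ be a class of conjugate $p$-power roots of unity, and let $m_o(g)$ be the multiplicity of any $\zeta\in o$ as an eigenvalue of $g\in\tP$. Then $o$ contributes a factor $\mathrm{GL}_{m_o}(q_o)$ to the centraliser of $g$, where $q_o=\pm q^{|o|/\kappa}$ and a negative sign means a unitary group. The one exception is $o=\{1\}$ when $\kappa=2$. There we let $m_1(g)$ be the integer part of half the multiplicity, and put $q_1=q^2$. Define
\[ X_1=q^n\gamma,\qquad X_o=q_o^{m_o}\quad(o\ne\{1\}). \]
Then $q_1^{m_1}=\pm X_1^\kappa$, with a sign independent of $g$.

Let $\tau$ be a finite multiset of $p$-power roots of unity which is invariant under conjugation. If it consists of $b_o$ copies of each class $o$, put $X^\tau=\prod_o X_o^{b_o}$. Ignoring one eigenvalue $1$ in the odd-dimensional orthogonal case, we have
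\begin{equation}\label{eq:abs}
|X^\tau(g)|=\prod_{\zeta\in\tau}q^{\dim\ker(g-\zeta)/\kappa}.
\end{equation}

\begin{proposition}\label{prop:poly}
Suppose $A\le n^{5/4}$, and let $K$ be the level of $\chi$. Then $\tchi(1)=q^{Kn+O(\sqrt n)}$. Moreover, $\tchi$ can be chosen so that
\[ \tchi\down_{\tP}=\sum_{|\tau|\le K}c_\tau X^\tau\qquad\text{with}\qquad\sum_\tau|c_\tau|\le q^{O(\sqrt n)}. \]
\end{proposition}
\begin{proof}
Let $W_n$ be $\fS_n$ if $\kappa=1$, and the group of signed permutations if $\kappa=2$. In the latter case let $\eta(w)$ be the product of the signs of $w$. We identify $W\sigma$ with $W_n$, or with $\{w\in W_n\mid\eta(w)=\iota\}$ if $S=\mathrm P\Omega^\iota_{2n}(q)$. In the unitary case $W\sigma$ acts by the negatives of permutations, and we keep this sign in determinants and in the definition of $W[t]$.

We will define an integer $K$ and prove both assertions for it. The first assertion then shows that $K$ is the level.

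\smallskip\noindent\emph{Step 1: the shape of $W_s$ and $\cF$.} Let $n'=n-k_1$ be the size of a largest orbit of $W_s$ on the coordinates. We may assume that this orbit consists of the last $n'$ coordinates. Since $A\ge N-N_s\ge nk_1/2$, we have $k_1=O(n^{1/4})$.

Write $W_s=W^1\times W^2$, where $W^2$ acts on the large orbit. If $\kappa=2$ then $W^2$ is not of type $\ty A$, as otherwise $N-N_s\ge\binom{n'}2$. So $W^2$ is $W_{n'}$ or has type $\ty D_{n'}$. As $W[s]$ normalises $W_s$, it is a product $C^1\times C^2$ of cosets of $W^1$ and $W^2$.

Let $\phi=\phi_1\times\phi_2\in\cF$. Then $\phi_2$ is labelled by a partition, or by a pair $(\alpha,\beta)$ of partitions. Let $n'-k_2$ be the largest part, and let $\Sigma$ be the sum of the squares of all parts. The formulas for fake degrees \cite[\S11.4]{Ca} give
\[ B(\phi_2)=\tfrac12(n'^2-\Sigma),\qquad n'^2-\Sigma+|\beta|,\qquad n'^2-\Sigma-\min(|\alpha|,|\beta|) \]
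in types $\ty A$, $\ty B$, $\ty D$ respectively. Since $n'^2-\Sigma\ge n'k_2$ and $\min(|\alpha|,|\beta|)\le k_2$, we get $k_2=O(n^{1/4})$.

Put $j(\phi)=1$ if $\Phi$ has type $\ty B$ or $\ty C$ and either $W^2$ has type $\ty D$ or the largest part lies in $\beta$. Put $j(\phi)=0$ otherwise. In every case
\[ N-N_s+B(\phi)=\big(\kappa(k_1+k_2)+j(\phi)\big)n+O(\sqrt n). \]
Let $K$ be the maximum of $\kappa(k_1+k_2)+j(\phi)$ over $\cF$. Then
\begin{equation}\label{eq:AK}
K=O(n^{1/4})\quad\text{and}\quad A=Kn+O(\sqrt n).
\end{equation}

\smallskip\noindent\emph{Step 2: the functions $\chi_w$.} Let $t\in\bT$ be conjugate to an element of $\tP$, with coordinates $(t_1,\dots,t_n)$ on $V$. We claim that $\vartheta_{s,w}(t)$ depends only on the first $k_1$ coordinates of $w$ and $t$, for a suitable choice of $\tchi$.

If $\kappa=1$, then $s$ is constant on the large orbit, with a value fixed by $\pm q$. Multiplying $\tchi$ by a linear character makes this value $0$. If $\kappa=2$, then $t$ is a $p$-element of $\bG'$. So only the $p$-primary part of the restriction of $s$ to $\bT\cap\bG'$ matters. This is an element of $(\mathbb Q_p/\mathbb Z_p)^n$ fixed by $W^2$, so it vanishes on the large orbit because $p$ is odd. This proves the claim.

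Up to a root of unity, $\tilde\phi$ is the product of $\tilde\phi_1$ on $C^1$ and an irreducible character of $W_{n'}$ on $C^2$. In type $\ty D$ we choose the latter with its largest part in $\alpha$. Expand the Jacobi--Trudi determinant along the row of the largest part. This writes the character as
\[ w\longmapsto\sum_J\psi_{|J|}(w_J), \]
multiplied by $\eta(w)$ if that part lies in $\beta$. Here $J$ runs over the $w$-stable sets of at most $k_2$ coordinates, $w_J$ is the restriction of $w$, and each $\psi_i$ is a class function bounded by $|W_{k_2}|$.

If $W^2$ has type $\ty D$, the indicator function of $C^2$ is $(1\pm\eta)/2$. We omit this factor when $\Phi$ itself has type $\ty D$, since it is then implied by the condition on the first $k_1$ coordinates.

Let $\Psi(w,t)=f(w,s)\vartheta_{s,w}(t)$, taken to be $0$ if $w\notin W[s]$. By the above, $\Psi$ is invariant under $W_{n'}$. Hence, in type $\ty D$ as well,
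\[ \chi_w(t)=\frac{|W|\,|W_{n'}|}{|W_s|\,|W_n|}\sum_{u\in W_{n'}\backslash W_n}\Psi(uwu^{-1},ut), \]
and the factor in front is at most $2$. Collect terms according to the set $I=u^{-1}(\{1,\dots,k_1\}\cup J)$. At most $|W_{|I|}|$ cosets contribute to a given $I$. We obtain
\begin{equation}\label{eq:local}
\chi_w(t)=\sum_{j\in\{0,1\}}\ \sum_{\substack{wI=I\\ \kappa|I|+j\le K}}\eta(w_{I^c})^j\,h_j(w_I,t_I).
\end{equation}
Here the $h_j$ are invariant under relabelling by $W_{|I|}$, and $|h_j|\le|W_K|^{O(1)}\le2^{O(\sqrt n)}$. The terms with $j=1$ occur only in types $\ty B$ and $\ty C$.

\smallskip\noindent\emph{Step 3: averaging over $w$.} Suppose first that $\Phi$ is not of type $\ty D$. By Molien's formula,
\[ R_t(w)=\frac{\Delta_t}{\det(1-qw)},\qquad\text{where}\quad\Delta_t=\prod_o\prod_{i=1}^{m_o}(1-q_o^i). \]
We use the same notation for shorter tuples, such as $t'=t_{I^c}$. The mean of $R_{t'}$ over $W[t']$ is $1$, since the only invariants in $H_{t'}$ are the constants.

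For $\kappa=2$, the character $\eta$ of $W_{t'}$ occurs once in $H_{t'}$. It is afforded by the product of the variables with $t'_i=1$. So the mean of $\eta R_{t'}$ is $\eta(t')q^{m_1(t')}$, where $\eta(t')$ is the product of the signs of any element of $W[t']$ on the other coordinates. On those coordinates we can choose this element to have cycles of lengths $dp^i$, each of sign $\epsilon$. It follows that $\eta(t)q^{m_1(t)}=X_1(g)$.

Now substitute \eqref{eq:local} into \eqref{eq:char}. The sets $I$ for which $t_I$ is a relabelling of a given tuple $\bu$, if there are any, form one $W_t$-orbit, of size $|W_t|/|W_\bu||W_{t'}|$. Writing $b_o=m_o(\bu)$, we get
\begin{multline}\label{eq:expand}
\tchi(g)=\sum_{j,\bu}\frac1{|W_\bu|}\sum_{w\in W[\bu]}\frac{h_j(w,\bu)}{\det(1-qw)}\\
\times\big(\eta(\bu)q^{-b_1}X_1(g)\big)^j\prod_o\prod_{i=0}^{b_o-1}\big(1-q_o^{m_o(g)-i}\big).
\end{multline}
The double product is $\Delta_t/\Delta_{t'}$, and it vanishes if $\bu$ does not occur in $t$. So we may let $\bu$ run, up to relabelling, over all tuples of $p$-power roots of unity with $W[\bu]\ne\emptyset$ and length at most $(K-j)/\kappa$. There are $q^{O(K)}$ of these. Each term is a combination of the $X^\tau$ with $|\tau|\le K$, and the required expansion follows.

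For $\mathrm P\Omega^\iota_{2n}(q)$ we may compute $W_t$, $W[t]$ and $R_t$ in $W_n$, provided that we insert the weight $(1+\iota\eta(w))/(1+\iota X_1(g))$ into \eqref{eq:char}. Indeed, if $m_1>0$ then the stabiliser is halved, and the factor $1-X_1^2$ of $\Delta_t$ becomes $1-\iota X_1$. If $m_1=0$ the weight is $1$. Thus \eqref{eq:expand} holds with $j=0$ and the extra factor
\[ \frac{1+\iota\eta(w)\eta(\bu)q^{-b_1}X_1}{1+\iota X_1}. \]
This factor is $1$ if $b_1=0$. If $b_1>0$, its denominator divides the factor $1-X_1^2$ of the double product. So the same conclusion holds.

\smallskip\noindent\emph{Step 4: the degree.} The expansion gives $\tchi(1)\le q^{Kn+O(\sqrt n)}$. For $t=1$, Step 3 is an identity of rational functions of $q$. With \eqref{eq:AK}, it shows that $|x^{-A}\mathbb D(x)|\le2^{O(\sqrt n)}$ for complex $x$ with $|x|=3/2$.

By Theorem~\ref{thm:DL}(c), the function $\log|x^{-A}\mathbb D(x)|$ is harmonic for $|x|>1$, including at $\infty$, where its value is $-\log n_\chi\ge-O(\sqrt n)$. By the maximum principle and Harnack's inequality, it is at least $-O(\sqrt n)$ for $|x|\ge2$. Taking $x=q$ gives $\tchi(1)\ge q^{Kn-O(\sqrt n)}$.
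\end{proof}

\subsection{Two estimates on wreath products}
In this subsection we assume that
\begin{equation}\label{eq:range}
K\ge2\quad\text{and}\quad D^K\ge16.
\end{equation}
We show that every multiplicity in $X_1^K$ is large compared with the total mass of the other monomials in Proposition~\ref{prop:poly}, apart from the translates of $X_1^K$ by $Y$.

\begin{lemma}\label{lem:lower}
For all $\theta\in\Irr(\tP)$ we have $\langle\gamma^K,\theta\rangle\ge(\frac78)^v\theta(1)/|\tP|$.
\end{lemma}
\begin{proof}
Let $z_0=\lfloor D^K/|Q|\rfloor\ge3$ and $z_{i+1}=(z_i^p-z_i)/p\ge z_i$. By Lemma~\ref{lem:rec} and induction, $z(\theta)\ge z_i\theta(1)$ for $\theta\in\Irr(Q\wr P_{p^i})$. Since $pz_{i+1}\ge\frac89z_i^p$, we also have $z_i|P_{p^i}|\ge(z_0\sqrt{8/9})^{p^i}$. Hence
\[ \langle\gamma^K,\theta\rangle\ge\Big(\frac{z_0|Q|}{D^K}\sqrt{8/9}\Big)^v\frac{\theta(1)}{|\tP|}. \]
If $\epsilon^K=1$ then $z_0|Q|=D^K-1$. Otherwise $K$ is odd, $D^{K-1}\ge16$ and $z_0|Q|\ge D^K-D$. In both cases $z_0|Q|\ge\frac{15}{16}D^K$, and $\frac{15}{16}\sqrt{8/9}>\frac78$.
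\end{proof}

Call $\tau$ \emph{scalar} if it consists of $K$ copies of a single root of unity.

\begin{lemma}\label{lem:upper}
Let $a=\frac{11}{16}\min\{1,(4/D)^{1/4}\}$. If $|\tau|\le K$ and $\tau$ is not scalar, then
\[ q^{-Kn}\sum_{g\in\tP}|X^\tau(g)|\le(\tfrac54a)^v. \]
\end{lemma}
\begin{proof}
For $x\in Q$, let $n_k(x)$ be the number of $\zeta\in\tau$ with $\zeta^k=x$. A $k$-cycle with product $x$ contributes the factor $D^{n_k(x)}$ to \eqref{eq:abs}, while $V'$ contributes at most $q^{K(n-dv)}$. So the left-hand side is at most the sum, over $\pi\in P_v$, of the product of the weights of the cycles of $\pi$, where a $k$-cycle has weight
\[ D^{-Kk}|Q|^{k-1}\sum_{x\in Q}D^{n_k(x)}. \]
We have $\sum_xn_k(x)\le K$, so by convexity the last sum is at most $D^K+|Q|-1$. For $k=1$ each $n_1(x)$ is less than $K$, so the sum is at most $D^{K-1}+D+|Q|-2\le aD^K$. Therefore a fixed point has weight at most $a$. A cycle of length $k\ge3$ has weight at most $a^kb^{k-1}$, where
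\[ b=\frac{|Q|}{D^K}\Big(1+\frac{|Q|-1}{D^K}\Big)^{1/2}a^{-3/2}. \]

Recall that $|Q|\le D+1$. If $p\ge5$, then $b$ is largest for $(D,K,|Q|)=(4,2,5)$, and $b<0.62$. If $p=3$, the extreme cases are $D^K=16$ when $|Q|=3$, and $(D,K)=(8,2)$ when $|Q|\ge9$. Both give $b<0.35$. So $b^{(p-1)^2/p}\le\frac14$ for all $p$.

An element $\pi\in P_v$ acts on a forest of complete $p$-ary trees with $v$ leaves. It is given by a label in $C_p$ at each internal vertex, and there are fewer than $v/(p-1)$ such vertices. Suppose $j$ labels are non-trivial. All leaves below a topmost non-trivial label are moved, so $\pi$ moves at least $(p-1)j$ leaves. Non-trivial cycles have length at least $p$, so the sum of $k-1$ over the cycles is at least $(p-1)^2j/p$. The total is thus at most
\[ a^v\sum_\pi4^{-j(\pi)}\le a^v\Big(1+\frac{p-1}4\Big)^{v/(p-1)}\le(\tfrac54a)^v.\qedhere \]
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

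\subsection{Characters that are not small}

\begin{proof}[Proof of Theorem~\ref{thm:a} and Theorem~\ref{thm:b}(a),(b)]
Proposition~\ref{prop:bounded} gives Theorem~\ref{thm:b}(a), since $|\theta(g)|\le\theta(1)$. It also gives Theorem~\ref{thm:a} for all but finitely many groups of each rank. It remains to consider classical groups with $n$ large. Below, $c_1,c_2,\dots$ are absolute positive constants.

\smallskip\noindent\emph{Case 1: $A>n^{5/4}$.} The order polynomial has $O(n\log n)$ cyclotomic factors, and a factor of degree $i$ is at least $q^i/4$ at $q$. So $\log_q\chi(1)\ge n^{5/4}/2$ by Theorem~\ref{thm:DL}(c). Let $\supp(g)$ be the codimension of a largest eigenspace of $g$ on $V\otimes\overline{\mathbb F}_q$. Larsen and Tiep \cite[Theorem A and \S\S5--6]{LT} prove that
\[ |\chi(g)|/\chi(1)\le\chi(1)^{-c_1\supp(g)/n}. \]

There are at most $(nq)^{O(k)}$ elements of $P$ with support $k$. For $k\ge n/2$ this holds because $|P|\le q^{O(n)}$. For $k<n/2$ the dominant eigenvalue equals all its conjugates, so modulo $Y$ we may take it to be $1$. Then $g$ is a product of $|g|\le k/d$ reflections of the complex reflection group $Q\wr\fS_v$, which has at most $v^2|Q|$ reflections.

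It follows that $\sum_{1\ne g\in P}|\hchi(g)|\le q^{-c_2n^{1/4}}$. The same estimate holds for $\Gamma_{K,\triv}$, because $|\gamma(yg)|\le q^{-\supp(g)/2}$, $|Y|\le q+1$ and $K\ge n^{1/4}/3$. Also $\Gamma_{K,\triv}(1)=1+O(q^{1-Kn})$. So the multiplicities of $\theta$ in $\hchi$ and in $\Gamma_{K,\triv}$ are both $(1+O(q^{-c_2n^{1/4}}))\theta(1)/|P|$. Since $\chi(1)\ge2|P|$, both theorems hold in this case.

\smallskip\noindent\emph{Case 2: $A\le n^{5/4}$.} By \cite{TZ1}, a character of level at most $1$ is trivial or a Weil character. As $\chi$ is not small, \eqref{eq:range} holds. Choose $\tchi$ as in Proposition~\ref{prop:poly}, and let $\nu\in\Irr(Y)$ lie under it. Then
\[ \hchi(g)=\frac1{|Y|}\sum_{y\in Y}\overline{\nu(y)}\,\hchi(yg). \]
Substitute the expansion of Proposition~\ref{prop:poly} on the right. If $\tau$ is scalar, then $X^\tau(g)=\pm q^{Kn}\gamma(yg)^K$ for some $y\in Y$, with a constant sign. So the scalar terms contribute a multiple of $\Gamma_{K,\nu}$. By Lemma~\ref{lem:upper},
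\[ \hchi\down_{\tP}=C\,\Gamma_{K,\nu}+E,\qquad\text{where}\quad\sum_{g\in\tP}|E(g)|\le q^{O(\sqrt n)}(\tfrac54a)^v\le(\tfrac78)^vq^{-c_3n}. \]
The last inequality holds because $\frac54\cdot\frac{11}{16}<\frac78$, so that $\frac54a\le\frac78D^{-c_4}$, and because $D^v\ge q^{n/2}$. Evaluating at $1$ gives $C=1+O(q^{-c_3n})$.

Let $\tilde\theta\in\Irr(\tP)$. If it does not lie over $\nu$, then it occurs in neither $\hchi$ nor $\Gamma_{K,\nu}$. If it does, then by Lemma~\ref{lem:lower},
\begin{equation}\label{eq:pos}
\langle\Gamma_{K,\nu},\tilde\theta\rangle=|Y|\,\langle\gamma^K,\tilde\theta\rangle\ge(\tfrac78)^v\frac{|Y|\tilde\theta(1)}{|\tP|}.
\end{equation}
In both cases $\langle\hchi,\tilde\theta\rangle=(1+O(q^{-c_3n}))\langle\Gamma_{K,\nu},\tilde\theta\rangle$. All these multiplicities are non-negative, so the relation is preserved on restriction to $P^\circ$. This proves Theorem~\ref{thm:b}(b).

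The right-hand side of \eqref{eq:pos} is the multiplicity of $\tilde\theta$ in the function equal to $(\frac78)^v\nu$ on $Y$ and to $0$ elsewhere. Restricting to $P^\circ$ gives $\langle\Gamma_{K,\nu},\theta\rangle_P\ge(\frac78)^v\theta(1)/|P|$. Since $|P|\le(\sqrt3\,|Q|)^v$, we obtain
\[ \frac{Z^\chi_\theta}{\theta(1)}\ge q^{-O(\sqrt n)}\Big(\frac{7D^K}{8\sqrt3\,|Q|}\Big)^v. \]
As $D^K/|Q|\ge\max\{\frac{16}5,D-1\}$, the quantity in brackets is at least $D^{c_5}$. So the right-hand side exceeds $1$ for large $n$, which proves Theorem~\ref{thm:a}.
\end{proof}

\subsection{Weil characters}
We use two facts from \cite{Ge}. First, the Weil representation of an orthogonal sum is the tensor product of those of the summands. Second, a maximal torus of $I$ is a product of cyclic groups of orders $q^k-\epsilon'$ with $\epsilon'=\pm1$, and on each of them the corresponding factor of $\omega$ is $\mathrm{reg}+\epsilon'\lambda$. Here $\mathrm{reg}$ is the regular character, and $\lambda$ is trivial if $\kappa=1$ and has order $2$ if $I$ is symplectic.

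\begin{proof}[Proof of Theorem~\ref{thm:b}(c)]
By these facts, $\omega=q^n\gamma$ on $\tP$, and $\omega(yg)=\omega(y)$ for $y\in Z_0\setminus Y$ and $g\in\tP$. Up to an additive constant, $\omega_\xi(g)=|Z_0|^{-1}\sum_{y\in Z_0}\overline{\xi(y)}\omega(yg)$. The assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:c}]
The alternating groups are covered by \cite[Theorem C]{GL1}. By the classification of finite simple groups and Theorem~\ref{thm:a}, it remains to decide which Weil characters have $P$-fixed vectors. For $\mathrm{PSL}_2(q)$, the character table shows that the only failure is the Steinberg character when $q+1=|P|$. Otherwise let $\chi$ be given by $\xi\in\Irr(Z_0)$.

\smallskip\noindent\emph{Case 1: $S$ is linear.} If $\xi=\triv$, then $\chi+\triv$ is the permutation character on the lines of $V$. So $Z^\chi_\triv=0$ exactly when $P$ is transitive on lines, that is, when their number is a power of $p$.

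If $\xi\ne\triv$, then $\omega_\xi$ is induced from the stabiliser of a line, which acts through $\xi$ applied to the eigenvalue on that line. If $d>1$, the stabiliser in $P^\circ$ of any line acts trivially on it. If $d=1$, the line spanned by $(1,\dots,1)$ has stabiliser $(Y\cap P^\circ)\times P_n$, and $\xi$ is trivial on $Y\cap P^\circ$. In both cases $Z^\chi_\triv>0$ by Mackey's formula.

\smallskip
In the remaining cases, $\omega$ is afforded on $Z_0\tP$ by $M^{\otimes v}\otimes M'$, where $M$ and $M'$ are Weil modules for $V_0$ and $V'$, and $P_v$ permutes the factors. By considering symmetric tensors, we see that the $\tP$-fixed subspace contains the same characters of $Z_0$ as
\begin{equation}\label{eq:fixed}
(M^Q)^{\otimes v}\otimes M'.
\end{equation}

\smallskip\noindent\emph{Case 2: $S$ is symplectic.} Here $\xi=\triv$. The module $M$ contains the trivial character of the torus of order $D-\epsilon$, which contains $Q$ and $-1$. The module $M'$ contains the trivial character of $Z_0$. So $Z^\chi_\triv>0$.

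\smallskip\noindent\emph{Case 3: $S$ is unitary and $d>1$.} Here $P=\tP$, and $Z_0$ acts on $M^Q$ with character $k\cdot\mathrm{reg}+(-1)^d\triv$, where $k=(D-\epsilon)/(|Q|(q+1))$. So $M^Q$ contains every non-trivial character of $Z_0$, and the same is true of $M'$ if $V'\ne0$. Since $|Z_0|\ge3$, every character of $Z_0$ is a product of two non-trivial ones. Hence \eqref{eq:fixed} contains every $\xi$ if $n>d$.

If $n=d$, then $\xi$ is absent exactly when $\xi=\triv$, $n$ is odd and $k=1$. This is the third row of the table. Conversely, the condition in that row forces $d=n$, by Zsigmondy's theorem.

\smallskip\noindent\emph{Case 4: $S$ is unitary and $d=1$.} Write $Z_0=Y\times R$. Now $M$ is the sum of the non-trivial characters of $Z_0$. The $P^\circ$-fixed subspace is spanned by vectors on which $\tP$ acts through $\alpha\circ\det$ for some $\alpha\in\Irr(Y)$. So $Z^\chi_\triv>0$ exactly when $\xi$ is a product of $n$ non-trivial characters of $Z_0$ having a common restriction $\alpha$ to $Y$.

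The equation $\alpha^n=\xi\down_Y$ is soluble, because $\xi$ is trivial on $Z(G')$. If it has a non-trivial solution, then the restrictions to $R$ can be chosen freely, and $Z^\chi_\triv>0$.

It has only the trivial solution exactly when $p\nmid n$ and $\xi\down_Y=\triv$. We then need $\xi\down_R$ to be a product of $n$ non-trivial characters of $R$. This is always possible if $|R|\ge3$, and never if $|R|=1$. If $|R|=2$ and $n$ is even, then $R\le Z(G')$, so $\xi\down_R=\triv$ and it is possible. If $|R|=2$ and $n$ is odd, it fails only for $\xi=\triv$. These failures give the last two rows of the table.
\end{proof}

\end{document}
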